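\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\P{{\mathcal P}}
\def\f{\varphi}
\def\1{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Fer}{\mathrm{Fer}_\CC}
\newcommand{\bt}{{\boldsymbol\theta}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Strict locality of wedge-local nets\\ with particle production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bischoff and Tanimoto associated with every inner function $\f$ a two-dimensional massless wedge-local net. Its asymptotic algebra consists of two ${\rm U}(1)$-currents, and its S-matrix in general changes the number of bosons. They left open whether these nets are strictly local.

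We prove that the net is strictly local if and only if $\f$ is a constant or a single Blaschke factor. The second case gives interacting, asymptotically complete local nets with particle production. For every other $\f$, the algebras of all sufficiently small double cones are trivial.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebraic construction of a two-dimensional quantum field theory has two steps. One first finds the algebras of wedges, and then shows that their intersections, the algebras of double cones, are large. For massive models the second step has been approached through modular nuclearity and the split property for wedges \cite{BL04,Lechner08,Tanimoto14}. These arguments rely on a mass gap, and they do not apply to the massless models of \cite{DT11,Tanimoto12,BT13}.

The models of Bischoff and Tanimoto \cite{BT13} are of special interest, because their S-matrices do not preserve the particle number of the bosonic Fock space. They are built from Longo-Witten endomorphisms \cite{LW11} of the free complex fermion and are labelled by an inner function $\f$ on the upper half-plane. The main theorem of \cite{BT13} gives an asymptotically complete Borchers triple $(\N_\f,T,\Omega)$ for each $\f$. Strict locality, meaning that $\Omega$ is cyclic for \emph{every} double cone, is named there as the first missing property. We decide it for the whole family.

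\begin{quote}\itshape
The triple $(\N_\f,T,\Omega)$ is strictly local if and only if $\f$ is a Blaschke product of degree at most one. Otherwise all double cones below a certain area have the algebra $\CC\1$.
\end{quote}

No symmetry or regularity of $\f$ is assumed, and in degree one the zero is arbitrary. We also find functions $\f$ for which every double cone algebra is trivial.

A threshold of this kind is suggested by the thermodynamic Bethe ansatz, where too many factors in the S-matrix lead to Hagedorn behaviour \cite{CFLNZ21,AL22}. Those studies do not concern local algebras. The closest rigorous result in the positive direction that we know is Kozlowski's convergence theorem for two-point form factor series in the massive sinh-Gordon model \cite{Kozlowski23}. In the negative direction, one bosonic model with a constant function is known not to be strictly local \cite{Tanimoto12}, and trivial relative commutants for \emph{lightlike} translations occur in free products \cite{LTU19} and in warped convolutions \cite{LS22}.

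For degree one we write down local quadratic forms explicitly. This follows the form factor programme \cite{Smirnov92}, in its massless \cite{DMS95} and operator-algebraic \cite{BC15,BC19} versions. Our sum over two-valued labels is modelled on the sinh-Gordon formula of \cite{BK02}. The idea of bounding its terms by a Coulomb gas, with a gain $\exp(-cN^2/\log^3N)$, is Kozlowski's. Here positivity of the energy comes from the fact that the harmonic measure of one zero has mass one. In addition, the separate terms diverge in the infrared, so cancellations between them have to be kept.

For the other functions we construct operators outside a small double cone which act approximately like the vacuum projection. A criterion of this type was used in \cite{LS22}. Our operators are Wick products of growing length, which we estimate by counting inversions, as is done for $q$-Gaussian algebras \cite{Bozejko99,Nou04}. With two zeros, each particle delays the others by more than the room it takes up, and the long products survive the Pauli principle.

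Section \ref{prelim} recalls the models. Section \ref{one} treats functions with one zero and Section \ref{other} all remaining functions. Section \ref{conclusion} states what is left open.

\section{Preliminaries}\label{prelim}

\subsection{The Borchers triples associated with an inner function}\label{models}

The free complex fermion acts on the antisymmetric Fock space over $L^2(\RR_+)\oplus L^2(\RR_+)$, with grading $\Gamma$, translations $T_0$ and creation operators $a^\dagger_e(p)$ of charge $e=\pm$. Put $\psi_e(k)=a_e^\dagger(k)$ for $k>0$, $\psi_e(k)=a_{-e}(-k)$ for $k<0$, and
\[
\psi_e(g)=\int\hat g(k)\psi_e(k)\,dk,\qquad \hat g(k)=\int g(u)e^{iku}\,du .
\]
The algebra $\Fer(I)$ is generated by the bounded operators $\psi_e(g)$ with $g\in L^2(I)$. The commutant of $\Fer(\RR_\pm)$ is generated by the $\psi_e(g)\Gamma$ with $g\in L^2(\RR_\mp)$, and the modular groups of the half-lines are dilations \cite[Sections 2.1, 3.2]{BT13}.

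Let $\H$ be the tensor product of two copies of this Fock space. It carries the vacuum $\Omega$, the gauge group $G={\rm U}(1)\times{\rm U}(1)$ and the translations $T(t,x)=T_0(\frac{t-x}{\sqrt2})\otimes T_0(\frac{t+x}{\sqrt2})$. Vectors in $\H^G$ are called {\bf neutral}.

Let $\f$ be an {\bf inner function}, that is, a bounded analytic function on the upper half-plane with boundary values of modulus one. Put $\f_+=\f$ and $\f_-(s)=\overline{\f(-\bar s)}$. The unitary $S=S_\f$ multiplies wave functions by
\[
\prod_{i,j}\f_{e_ie_j'}(p_ip_j'),
\]
where $(e_i,p_i)$ and $(e_j',p_j')$ are the particles in the first and in the second factor. Define
\begin{align*}
\M&=(\Fer(\RR_-)\otimes\1)\vee\Ad S(\1\otimes\Fer(\RR_+)),\\
\M^1&=\Ad S(\Fer(\RR_-)'\otimes\1)\vee(\1\otimes\Fer(\RR_+)').
\end{align*}
The algebra $\N=\N_\f$ is defined like $\M$, with $\Fer$ replaced by its gauge invariant part, the ${\rm U}(1)$-current net $\A^{(0)}$.

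We use the following facts from \cite[Lemma 5.1, Theorem 5.2, Proposition 5.3]{BT13}. The algebras $\M$ and $\M^1$ commute and $\Omega$ is cyclic for both. On $\overline{\N\Omega}=\H^G$, the triple $(\N,T,\Omega)$ is a Borchers triple. It is asymptotically complete with respect to waves \cite{Buchholz75}, with asymptotic algebra $\A^{(0)}\otimes\A^{(0)}$ and S-matrix $S|_{\H^G}$. This S-matrix does not preserve the space with one boson in each factor, unless $\f(p)=e^{i(\kappa p+\vartheta)}$.

Write $\N(a)=\Ad T(a)(\N)$, and similarly for $\M$. Let $W_{\rm R}$ be the right wedge. For $a-a'\in W_{\rm R}$, the {\bf algebra of the double cone} $O=(W_{\rm R}+a')\cap(W_{\rm R}+a)'$ is
\[
\A(O)=\N(a')\cap\N(a)',
\]
where everything is restricted to $\H^G$. The triple is {\bf strictly local} if $\Omega$ is cyclic for every $\A(O)$. We put $a_r=(0,\sqrt2\,r)$, so that $T(a_r)=T_0(-r)\otimes T_0(r)$.

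A constant phase in $\f$ does not affect $\N$. Replacing $\f$ by $\f(c\,\cdot)$, $c>0$, amounts to a dilation of the first factor, which multiplies the areas of all double cones by $c$. We call this a {\bf rescaling}.

\subsection{Commutants and local vectors}

\begin{lemma}\label{modular}
We have $\M'=\M^1$ and $\N=\M^G$. The modular operator $\Delta$ of $(\M,\Omega)$ is that of $\Fer(\RR_-)\otimes\Fer(\RR_+)$.
\end{lemma}
\begin{proof}
Let ${\sf S}_0$ and $\Delta_0$ be the Tomita and modular operators of the tensor product. The group $\Delta_0^{it}$ scales the momenta of the two factors by reciprocal numbers, so it commutes with $S$. The operator $(x\otimes\1)\Ad S(\1\otimes y)$ sends $\Omega$ to $(x\otimes y)\Omega$, and its adjoint sends $\Omega$ to $S(x^*\otimes y^*)\Omega$. Hence ${\sf S}_\M\supset S{\sf S}_0$, and in the same way ${\sf S}_{\M^1}\supset S{\sf S}_0^*$. Therefore
\[
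S{\sf S}_0^*\subset{\sf S}_{\M^1}\subset{\sf S}_\M^*\subset{\sf S}_0^*S^* .
\]
The outer operators have the same domain, so all four agree. This gives $\M^1=\M'$ and $\Delta=\Delta_0$. The algebras $\N\subset\M^G$ are both invariant under the modular group and have the same cyclic subspace. They coincide by Takesaki's theorem \cite[Theorem IX.4.2]{Takesaki}.
\end{proof}

In particular $\Delta^{it}$ acts on the double cone algebras by boosts, so up to unitary equivalence $\A(O)$ depends only on the area of $O$. We denote the modular conjugation of $\M$ by $J$. By Borchers' theorem, $JT(a)J=T(-a)$.

The next standard observation reduces the existence of local operators to the finiteness of two norms.

\begin{lemma}\label{criterion}
Let $\P$ be a unital $*$-algebra of bounded operators with cyclic vector $\Omega$. If two vectors $\xi,\xi^\sharp$ satisfy $\<\xi^\sharp,X\Omega\>=\<X^*\Omega,\xi\>$ for all $X\in\P$, then $\xi\in\overline{\P'\Omega}$.
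\end{lemma}
\begin{proof}
We have $\<Y\Omega,X\xi\>=\<Y\xi^\sharp,X\Omega\>$ for $X,Y\in\P$. So $X\Omega\mapsto X\xi$ is well defined and closable, and its closure is affiliated with $\P'$. Truncating the polar decomposition gives $B_n\in\P'$ with $B_n\Omega\to\xi$.
\end{proof}

\section{Inner functions with one zero}\label{one}

In this section $\f$ is a Blaschke factor with zero $s_0$. Up to a phase,
\[
\f=E_-/E_+,\qquad E_+(s)=1-s/\bar s_0,\qquad E_-(s)=1-s/s_0 .
\]
We fix $r>0$ and put $b=r/4$. Constants $C,c>0$ depend only on $s_0$ and $r$.

\subsection{Construction of local quadratic forms}

Let $d\varpi(t)=\pi^{-1}\Im s_0\,|t-s_0|^{-2}dt$. This is a probability measure on $\RR$. For $e=\pm$ and $s\in\CC\setminus[0,\infty)$ put
\[
f_e(s)=\exp\Big(-\int_{et>0}\log(1-s/|t|)\,d\varpi(t)\Big).
\]
Poisson's formula gives
\begin{equation}\label{ff}
f_+(s)f_-(-s)=1/E_\pm(s)\qquad(\pm\Im s>0),
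\end{equation}
and hence $f_e(s+i0)=\f_e(s)f_e(s-i0)$ for $s>0$. The derivative of $\log f_e$ is the Cauchy transform of a smooth decaying density on a half-line. It is bounded, apart from a logarithmic singularity at $0$. Also $|\log f_e(s)|\le C\log(2+|s|)$. It follows that the boundary values of $\log f_e$, like the functions $\log E_\pm$, are uniformly H\"older continuous on $\RR$ with exponent $1/2$ and vanish at $0$.

A {\bf variable} is a triple $v=(e,k,\sigma)$ of a charge, a momentum $k\in\RR$ and a {\bf label} $\sigma=\pm$. Its {\bf position} is $x_v=ek$. For variables $v$ and $v'$ of the first and the second factor we define
\[
\eta^\pm(v,v')=f_{ee'}\big((k\pm i0)(k'\pm i0)\big)\times
\begin{cases}E_{\sigma e'}(x_vx_{v'})&\text{if }e\sigma=e'\sigma',\\ 1&\text{otherwise.}\end{cases}
\]
This is symmetric in $v$ and $v'$, since $\sigma e'=\sigma'e$ in the first case.

\begin{lemma}\label{eta}
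\begin{enumerate}
\item The quotient $\eta^+/\eta^-$ is $\f_{ee'}(kk')$ if $k,k'>0$, is $\f_{ee'}(kk')^{-1}$ if $k,k'<0$, and is $1$ if $kk'<0$.
\item If $\sigma=\pm\sgn p$, then $\eta^\pm((+,p,\sigma),v')\,\eta^\pm((-,-p,\sigma),v')=1$ for every $v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is the jump relation of $f_e$. In the second, both variables have position $p$, and exactly one of them contributes the factor $E_{\sigma e'}(px_{v'})$. By \eqref{ff}, the two factors $f$ multiply to $1/E_{\pm e'\sgn p}(px_{v'})$.
\end{proof}

Take $n$ variables of charge $+$ at positions $x_i$ and $n$ of charge $-$ at positions $y_j$ in the first factor, with labels $\sigma_i$ and $\tau_j$. Take $2n'$ primed variables of the same kind in the second factor. Put
\begin{gather}
\omega^\pm_\sigma(x,y)=\frac{\sigma\,e^{i\sigma b(x-y)}}{2\pi i\,(x-y\pm i0)},\notag\\
F^\pm_{n,n'}=\sum_{\text{labels}}\ \prod_{v,v'}\eta^\pm(v,v')\,
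\det\big[\delta_{\sigma_i\tau_j}\omega^\pm_{\sigma_i}(x_i,y_j)\big]
\det\big[\delta_{\sigma'_i\tau'_j}\omega^\pm_{\sigma'_i}(x'_i,y'_j)\big].\label{F}
\end{gather}
For $m\ge1$ let $q_m=\sum_ix_i^m-\sum_jy_j^m$, and define $q_m'$ in the same way. Fix a smooth function $\chi_0$ supported in $[-b,b]$ with $\hat\chi_0(0)\ne0$ and $|\hat\chi_0(k)|\le Ce^{-|k|^{1/2}}$ on $\RR$. We consider the multipliers
\begin{equation}\label{chi}
\chi=\hat\chi_0(q_1)\hat\chi_0(q_1')\,e^{i(uq_1+u'q_1')}\,\Pi(q_1,q_1',q_2,q_2',\dots),
\end{equation}
where $|u|,|u'|\le b$ and $\Pi$ is a polynomial, and the quadratic forms
\[
A^\pm=\sum_{n,n'}\frac1{(n!\,n'!)^2}\int\chi F^\pm_{n,n'}\;
{:}\prod_i\psi_+(x_i)\psi_-(-y_i){:}\otimes{:}\prod_j\psi_+(x'_j)\psi_-(-y'_j){:}\ .
\]

Their domain $\D$ consists of the finite particle vectors whose wave functions, extended by zero to negative momenta and multiplied by any polynomial, are bounded and H\"older continuous. Only finitely many terms contribute to a matrix element. Each term of a determinant is a tensor product of Cauchy kernels in distinct variables, so it is defined on H\"older functions. It is the limit of the expression with $i\epsilon$ in place of $i0$ in $\omega^\pm_\sigma$. The domain is invariant under $S$, $S^*$, the gradings, and the fields $\psi_e(g)$ with $g\in C_c^\infty(\RR)$ and $\int g=0$. We use only such $g$; they are dense in $L^2$ of every half-line.

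\begin{proposition}\label{local}
We have $A^+=SA^-S^*$. The form $A^+$ commutes with $\psi_e(g)\otimes\1$ and $\1\otimes\psi_e(g)$ if $g$ is supported in $(-\infty,-r)$. The same holds for $A^-$ if $g$ is supported in $(r,\infty)$.
\end{proposition}
\begin{proof}
In a matrix element of a normal ordered expression, some particles pass unchanged from the incoming to the outgoing vector. The others are created ($k>0$) or annihilated ($k<0$) by the kernel. The number operator is $\int\sgn(x)\,{:}\psi_+(x)\psi_-(-x){:}\,dx$, so a passing particle contributes a pair of variables with the kernel $\sgn(x)\delta(x-y)$.

In $A^\pm$, give such a pair the label $\pm\sgn x$. By Lemma \ref{eta} its insertion does not change the product of the $\eta^\pm$, and it does not change $\chi$. By the expansion of the determinant of a sum, the full integral kernel of $A^\pm$ is therefore $\chi F^\pm$ with $\omega_\sigma^\pm$ replaced by
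\[
\omega^\pm_\sigma(x,y)\pm\sigma\,1_{\{\pm\sigma x>0\}}\,\delta(x-y).
\]
These two distributions are equal, because $\omega^+_\sigma-\omega^-_\sigma=-\sigma\delta(x-y)$. So the two full kernels differ by the factor $\prod\eta^+/\eta^-$. By Lemma \ref{eta}, this is the multiplier of $S$ on the outgoing particles times that of $S^*$ on the incoming ones. Hence $A^+=SA^-S^*$.

The commutator of $A^+$ with a field is a normal ordered series. Its kernels are the integrals $\int\chi F^+\hat g(-k)\,dk$ over the momentum $k$ of one variable. With $i\epsilon$ in place of $i0$ in $\omega^+_\sigma$, the function $\chi F^+$ is analytic for $\Im k>0$, continuous up to the boundary, and bounded by a polynomial times $e^{3b\Im k}$. The function $e^{r\Im k}\hat g(-k)$ decreases rapidly there. So the integral vanishes. For $A^-$ use the lower half-plane.
\end{proof}

\subsection{A Coulomb gas estimate}

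\begin{lemma}\label{coulomb}
Let $R\ge100$. Consider $N\le R$ variables with momenta in $[1/R,R]$, such that for each factor and each label the total charge is zero. Let $Z$ be the modulus of the product of all $\eta^+(v,v')$ and of the four determinants $\det[1/(x_i-y_j)]$, one for each factor and label. Then
\[
\log Z\le CN\log R-cN^2/\log^3R .
\]
\end{lemma}
\begin{proof}
Let $\nu_\sigma=\sum e\,\delta_{x_v}$, summed over the variables of the first factor with label $\sigma$, and define $\nu'_\sigma$ likewise. These measures have total mass zero. They are positive on $\RR_+$ and negative on $\RR_-$. For a signed sum of point masses put
\[
\mathcal E(\nu)=\frac12\iint_{x\ne x'}\log|x-x'|\,d\nu(x)\,d\nu(x').
\]
By Cauchy's formula, the determinants have the moduli $e^{\mathcal E(\nu_\sigma)}$ and $e^{\mathcal E(\nu'_\sigma)}$. By the definition of $f_e$ and Poisson's formula,
\[
\log|\eta^+(v,v')|=\int\big(1_{\{ee'=\sigma\sigma'\}}-1_{\{ee'=\sgn t\}}\big)\log|1-x_vx_{v'}/t|\,d\varpi(t).
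\]
The bracket is $0$ if $\sigma\sigma'=\sgn t$, and it is $-ee'\sgn t$ otherwise.

Let $\nu^t_\sigma$ be $\sgn t$ times the image of $\nu_\sigma'$ under $x'\mapsto t/x'$. Since $\nu_\sigma$ has mass zero, we may replace $\log|1-xx'/t|$ by $\log|x-t/x'|$ after summing over the variables. Since $\nu'_\sigma$ has mass zero, $|\mathcal E(\nu^t_\sigma)-\mathcal E(\nu'_\sigma)|\le N(|\log|t||+\log R)$. As $\varpi$ has total mass one, we obtain
\begin{equation}\label{gas}
\log Z\le CN\log R+\int\sum_\sigma\mathcal E(\mu_{\sigma,t})\,d\varpi(t),\qquad
\mu_{\sigma,t}=\nu_\sigma-\nu^t_{-\sigma\sgn t}.
\end{equation}

Following Onsager, spread each point mass uniformly over a circle of radius $\delta=R^{-3}$ in the plane, and call the result $\tilde\mu_{\sigma,t}$. For two points at distance $\rho$, this increases $\log\rho$ by an amount between $0$ and $1_{\{\rho<2\delta\}}\log(3\delta/\rho)$. For an upper bound on $\mathcal E$, only pairs of opposite sign cause an error. For such a pair, either $\rho\ge2/R$, or $\rho\ge|t-t_0|/R$ with $t_0$ independent of $t$. So its error has $\varpi$-average at most $C\delta R$, and the sum of these averages is bounded. The self-energies of the circles contribute $CN\log R$. Thus \eqref{gas} remains true with $\mathcal E(\mu_{\sigma,t})$ replaced by $-I_{\sigma,t}/2$, where
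\[
I_{\sigma,t}=-\iint\log|\zeta-\zeta'|\,d\tilde\mu_{\sigma,t}(\zeta)\,d\tilde\mu_{\sigma,t}(\zeta')
=\frac1{2\pi}\int_\CC|\nabla U|^2\ge0
\]
and $U$ is the logarithmic potential of $\tilde\mu_{\sigma,t}$.

For a smooth compactly supported function $h$ on the plane, integration by parts gives $(\int h\,d\tilde\mu_{\sigma,t})^2\le I_{\sigma,t}\int|\nabla h|^2$. Take $h(\zeta)=h_1(\log|\zeta|)h_2(\arg\zeta)$, where $h_2$ is $1$ near $0$ and $0$ near $\pi$. Let $h_1(s)$ be either $1$ or $s$ for $|s|\le2\log R$, cut off smoothly before $|s|=3\log R$. Then $\int|\nabla h|^2\le C\log^3R$.

For $t\in[1,2]$, the function $h$ is harmonic on all our discs. The two choices of $h$ therefore give the integrals $n_\sigma-n'_{-\sigma}$ and $c_\sigma-n'_{-\sigma}\log t$. Here $n_\sigma$ and $n'_\sigma$ count the positive charges with label $\sigma$, and $c_\sigma$ does not depend on $t$. Averaging their squares over $t\in[1,2]$, we find
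\[
\int I_{\sigma,t}\,d\varpi(t)\ge c\,\big(n_\sigma^2+(n'_{-\sigma})^2\big)/\log^3R .
\]
Summing over $\sigma$ proves the lemma.
\end{proof}

\subsection{Cyclicity of the vacuum}

\begin{lemma}\label{L2}
Let $N=2n+2n'$ and $\Lambda\ge N+2$. On the region where all momenta are positive and $q_1+q_1'\le\Lambda$,
\[
\|F^+_{n,n'}\|_{L^2}\le C\Lambda^{-N}\exp(C\log^5\Lambda).
\]
The same holds on the region obtained by reversing all momenta.
\end{lemma}
\begin{proof}
We treat positive momenta. Reversal changes neither the moduli nor the H\"older bounds used below.

Put $R=\Lambda^{20}$. Split each entry $\omega^+_\sigma$ in \eqref{F} into a {\bf far} part $e^{-R(x-y)}\omega^+_\sigma$ and the remaining {\bf near} part. Expand the determinants into products of near and far minors, and expand the far minors into products of entries. Fix the set of near variables, their labels, and the pairing of the far variables. There are at most $4^NN!\le(4\Lambda)^N$ such choices. We keep the sum over the labels of the far pairs. Let $N_1$ and $N_2$ be the numbers of near and far variables.

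\emph{Near variables.} A near minor vanishes unless each label has total charge zero. Up to phases and powers of $2\pi$, the block of one label, of size $j$, is
\[
\det\Big[\int_0^Re^{-s(x_i-y_l)}ds\Big]
=\int_{0<s_1<\dots<s_j<R}\det[e^{-s_mx_i}]\det[e^{s_my_l}]\,ds .
\]
The integrand has a constant sign, because a nontrivial combination of $j$ distinct real exponentials has at most $j-1$ zeros. Insert the factor $\exp(2j-2\sum_m s_m/R)\ge1$ and drop the restriction $s_j<R$. This bounds the modulus by $e^{2j}|\det[1/(x_i-y_l+2/R)]|$, which is the Cauchy determinant with all momenta increased by $1/R$.

By H\"older continuity, the same increase changes the logarithm of the product of the $\eta^+$ between near variables by at most $CN^2(\Lambda/R)^{1/2}\le C$. So Lemma \ref{coulomb} applies. Including the volume of the region, the near variables contribute to the $L^2$ norm at most
\[
C\exp\big(CN_1\log\Lambda-cN_1^2/\log^3\Lambda\big)\le C\Lambda^{-4N_1}\exp(C\log^5\Lambda).
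\]

\emph{Far pairs.} Number the far pairs of both factors. Let $\sigma_i$ be the label of the $i$-th pair and $d_i$ the sum of its two momenta. Write $e^{V(\sigma)}$ for the product of the phases $e^{i\sigma_ibd_i}$ and of all $\eta^+$ which involve a far variable. Every function of a label is affine, so
\[
V=V_0+\sum_i\sigma_iV_i+\sum_{i<l}\sigma_i\sigma_lV_{il}.
\]
Since $|\log\eta^+|\le C|kk'|^{1/2}$, we have, uniformly in the near variables,
\[
|V_0|\le C\Lambda^2\sum_i\sqrt{d_i},\qquad|V_i|\le C\Lambda^2\sqrt{d_i},\qquad|V_{il}|\le C\sqrt{d_id_l}.
\]

The sum $\sum_\sigma(\prod_i\sigma_i)e^{V(\sigma)}$ is the integral of $(\prod_i\partial_{\sigma_i})e^V$ over the cube $[-1,1]^{N_2/2}$. On a polydisc with centre in the cube and radii $(\Lambda^2\sqrt{d_i})^{-1}$ we have $|V|\le C\sum_i(1+\Lambda^2\sqrt{d_i})$. Apply Cauchy's estimate and restore the factors $e^{-Rd_i}/d_i$. Each far pair then contributes at most
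\[
C\Lambda^2d^{-1/2}\exp(C\Lambda^2\sqrt d-Rd)\le C\Lambda^2d^{-1/2}e^{-Rd/2}.
\]
The $L^2$ norm of this function of two momenta is $C\Lambda^2R^{-1/2}=C\Lambda^{-8}$.

Altogether the norm is at most $C(C\Lambda^{-3})^N\exp(C\log^5\Lambda)$. The claim follows because $\Lambda\ge N$.
\end{proof}

\begin{theorem}\label{yes}
If $\f$ is a Blaschke factor, then $(\N_\f,T,\Omega)$ is strictly local.
\end{theorem}
\begin{proof}
When all momenta have the same sign, $|q_m|\le|q_1|^m$, and likewise for $q'_m$. Apply Lemma \ref{L2} with $\Lambda=N+2+j$ on the shell $j\le|q_1+q_1'|<j+1$. On this shell $|\chi|$ is at most a polynomial in $j$ times $e^{-\sqrt j}$. The resulting bounds are summable over $j$, $n$ and $n'$. Hence there are $\xi_\chi,\xi^\sharp_\chi\in\H^G$ with
\[
\<\Psi,A^+\Omega\>=\<\Psi,\xi_\chi\>,\qquad\<\Omega,A^+\Psi\>=\<\xi_\chi^\sharp,\Psi\>\qquad(\Psi\in\D).
\]
Up to signs and normalization, the wave functions of $\xi_\chi$ are the $\chi F^+_{n,n'}$.

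The forms $A^\pm$ are even in each factor. By Proposition \ref{local} and Lemma \ref{modular}, $A^+$ commutes with a weakly dense $*$-subalgebra of $\M(a_r)\vee\M(-a_r)'$ which preserves $\D$. By Lemma \ref{criterion}, $\xi_\chi$ is a limit of vectors $B\Omega$ with $B\in\M(-a_r)\cap\M(a_r)'$. Averaging $B$ over $G$, we obtain $\xi_\chi\in\overline{\A(O)\Omega}$, where $O$ is the double cone with the corners $\pm a_r$. Since $r$ is arbitrary, it remains to show that the $\xi_\chi$ are total in $\H^G$.

First, $F^+_{n,n'}\ne0$ almost everywhere. Indeed, it is the product of the nonvanishing factors $f$ and of a meromorphic function $G_{n,n'}$. The function
\[
G_{n,0}=\det\Big[\frac{\sin b(x_i-y_j)}{\pi(x_i-y_j)}\Big]
\]
is not identically zero, and neither is $G_{0,n'}$. The residue of $G_{n,n'}$ at $x'_{n'}=y'_{n'}=p$ is
\[
\frac1{2\pi i}\Big(\prod_iE_+(x_ip)E_-(y_ip)-\prod_iE_-(x_ip)E_+(y_ip)\Big)G_{n,n'-1}.
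\]
For $n\ge1$ the bracket is not identically zero, so induction on $n'$ applies.

Now let $\Psi\in\H^G$ be orthogonal to all $\xi_\chi$. By positivity of the energy, orthogonality persists for all real $u,u'$ in \eqref{chi}. We may therefore replace the exponential in \eqref{chi} by the indicator function of $\{q_1+q_1'\le\Lambda\}$. On this set each $q_m$ and $q'_m$ is bounded. These functions separate unordered configurations with $x_i>0>y_j$, because the $q_m$ determine the rational function $\prod_i(1-sx_i)/\prod_j(1-sy_j)$. So they generate the Borel $\sigma$-algebra of the space of configurations, and their polynomials are weak$^*$ dense among the bounded functions on this set. It follows that $\overline\Psi\,\hat\chi_0(q_1)\hat\chi_0(q_1')F^+=0$ almost everywhere. Hence $\Psi=0$.
\end{proof}

\section{Absence of observables in small double cones}\label{other}

From now on $\f$ is an inner function which is not a Blaschke product of degree $0$ or $1$. We fix $r>0$ and write $a=a_r$ and $O_r=W_{\rm R}\cap(W_{\rm R}+a)'$.

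\subsection{Words and Wick products}

We use rapidities: $p=e^{-\theta}$ in the first factor and $p=e^\theta$ in the second, with wave functions in $L^2(\RR,d\theta)$. Let $U_t=e^{itK}$ shift the arguments of wave functions by $t$. By Lemma \ref{modular}, $\Delta^{1/4}=U_{i\pi/2}$.

A {\bf species} $\alpha$ is a factor together with a charge, and $\bar\alpha$ has the opposite charge. Let $z^\dagger_\alpha$ be $a_e^\dagger\otimes\1$ for the first factor and $\Ad S(\1\otimes a_e^\dagger)$ for the second. Then
\begin{align*}
z^\dagger_\alpha(\theta)z^\dagger_\beta(\theta')&=S_{\alpha\beta}(\theta-\theta')z^\dagger_\beta(\theta')z^\dagger_\alpha(\theta),\\
z_\beta(\theta')z^\dagger_\alpha(\theta)&=S_{\alpha\beta}(\theta-\theta')z^\dagger_\alpha(\theta)z_\beta(\theta')+\delta_{\alpha\beta}\delta(\theta-\theta').
\end{align*}
Within one factor $S_{\alpha\beta}=-1$. If $\alpha$ is in the second factor and $\beta$ in the first, with charges $e$ and $e'$, then $S_{\alpha\beta}(\theta)=\f_{ee'}(e^\theta)$ and $S_{\beta\alpha}(\theta)=\f_{-ee'}(-e^{-\theta})$. These two functions are analytic and of modulus less than $1$ for $0<\Im\theta<\pi$. In all cases we have the crossing relation $S_{\alpha\beta}(\theta+i\pi)=S_{\beta\bar\alpha}(-\theta)$.

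A {\bf letter} $f_i$ is a one-particle vector of a definite species $\alpha_i$. It is {\bf Gaussian} if it is a polynomial times $e^{-c\theta^2+c'\theta}$, with $c>0$ and $c'\in\CC$. A {\bf word} is a vector
\[
[f_1,\dots,f_n]=z^\dagger(f_1)\cdots z^\dagger(f_n)\Omega .
\]
The operators $U_t$ and $T(a)$ act on words letter by letter.

For a finite particle vector $u$, let $z^\dagger(u)$ be the expression in creation operators with $z^\dagger(u)\Omega=u$, and put $u\cdot u'=z^\dagger(u)u'$. This product is a multiplier of modulus one followed by the exterior product in each factor. With $\H_j$ the $j$-particle space, we therefore have
\begin{equation}\label{norms}
\|z^\dagger([f_1,\dots,f_n])\|\le\prod_i\|f_i\|,\qquad
\big\|\cdot:\H_j\otimes\H_k\to\H_{j+k}\big\|\le\binom{j+k}{j}^{1/2}.
\end{equation}

Let $\bt$ be a list of $j$ rapidities with species. Let $z^\dagger(\bt)$ be the corresponding product of creation operators, $z(\bt)$ its adjoint, and $H(\bt)$ the sum of the $j$ momenta. We write $\int_j$ for $1/j!$ times the sum over species and the integral over rapidities. For $w=[f_1,\dots,f_n]$, the exchange relations give
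\[
z(\bt)w=\sum_{I\subset\{1,\dots,n\},\ |I|=j}\delta_Iw(\bt).
\]
Here $\delta_Iw$ is a sum of $j!$ terms. They arise from
\begin{equation}\label{split}
\prod_{i\in I}f_i(\theta_i)\ [f_l^\bt]_{l\notin I},\qquad
f_l^\bt=f_l\prod_{i\in I,\ i>l}S_{\alpha_l\alpha_i}(\cdot-\theta_i),
\end{equation}
by permuting the $\theta_i$ and multiplying by phases which depend only on their differences. We also regard $\delta_Iw$ as a vector in $\H_j\otimes\H_{n-j}$.

\begin{lemma}\label{wick}
Let $u=[f_1,\dots,f_n]$ with all letters in the domain of $\Delta^{1/2}$. There is $W(u)\in\M$ with $W(u)\Omega=u$. Its norm is bounded in terms of $n$ and the graph norms of the letters, and on finite particle vectors
\begin{equation}\label{Wstar}
W(u)^*=\sum_j\int_jz^\dagger\big(J\Delta^{1/2}z(\bt)u\big)\,z(\bt).
\end{equation}
Moreover $J[f_1,\dots,f_n]=[Jf_n,\dots,Jf_1]$.
\end{lemma}
\begin{proof}
Letters in this domain are the Hardy class functions on the strip $0<\Im\theta<\pi$. Up to a constant phase, $Jf$ is $\bar f$ with the opposite charge. Put $\phi^-(f)=z^\dagger(J\Delta^{1/2}f)^*$. The operators $\phi(f)=z^\dagger(f)+\phi^-(f)$ are the generators of $\M$. Define
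\[
W(u)=\sum_I\int\prod_{i\in I}f_i(\theta_i)z^\dagger_{\alpha_i}(\theta_i)\ \prod_{l\notin I}\phi^-(f_l^\bt)\,d\bt ,
\]
with both products in increasing order. By crossing, moving $\phi^-(f_1)$ past $z^\dagger_{\alpha_i}(\theta_i)$ multiplies $f_1$ by $S_{\alpha_1\alpha_i}(\cdot-\theta_i)$ and produces a contraction. Hence
\begin{multline*}
\phi(f_1)W[f_2,\dots,f_n]=W[f_1,\dots,f_n]\\
+\sum_{i:\,\alpha_i=\bar\alpha_1}\int\overline{(J\Delta^{1/2}f_1)(\theta)}f_i(\theta)\,
W[f_2^\theta,\dots,f_{i-1}^\theta,f_{i+1},\dots,f_n]\,d\theta,
\end{multline*}
where $f_l^\theta=S_{\alpha_l\alpha_i}(\cdot-\theta)f_l$ has the same graph norm as $f_l$. By induction, $W(u)$ is bounded and lies in $\M$. Clearly $W(u)\Omega=u$, and $W(u)^*\Omega$ is the reversed word with the letters $J\Delta^{1/2}f_i$. This gives the formula for $J$. Then \eqref{Wstar} is the adjoint of the definition.
\end{proof}

For Gaussian words $w_1,w_2$ we define
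\[
\Xi(w_1,w_2)=T(a)W(\Delta^{-1/4}w_1)^*T(a)^*\Delta^{1/4}w_2,\qquad
D_{w}(\bt)=\Delta^{1/4}z(\bt)w .
\]
The symbol $\EE$ denotes the average over a finite family of pairs $(w_1,w_2)$.

\begin{lemma}\label{Xi}
We have $\Xi=\sum_j\Xi_j$, where
\begin{equation}\label{Xij}
\Xi_j(w_1,w_2)=\int_je^{-rH(\bt)}\,\big(T(a)JD_{w_1}(\bt)\big)\cdot D_{w_2}(\bt).
\end{equation}
If all the words are neutral and $A\in\A(O_r)$, then
\begin{equation}\label{test}
|\<\EE\,\Xi(w_1,w_2),A\Omega\>|\le\|A\|\,\|\EE\,\Xi(Jw_2,Jw_1)\|.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Wstar}, the $j$-th term is the integral of
\[
\big(T(a)JD_{w_1}(\bt-i\pi/2)\big)\cdot D_{w_2}(\bt+i\pi/2)
\]
against the multiplier of $T(-a)$ at $\bt$. Shift all $j$ rapidities simultaneously by $-i\pi/2$, recalling that $J$ is antilinear. By \eqref{split}, the arguments of the functions $S_{\alpha\beta}$ stay in the strip, so the integrand is analytic and has Gaussian decay. The multiplier stays bounded and becomes $e^{-rH(\bt)}$. This proves \eqref{Xij}.

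Put $x=\Ad T(a)(W(\Delta^{-1/4}w_1))$ and $y=JW(\Delta^{-1/4}Jw_2)J$. For neutral words, $x\in\M(a)^G=\N(a)$ and $y\in(\M')^G$. So both commute with $A$ on $\H^G$, and
\[
\<x^*y\Omega,A\Omega\>=\<A^*\Omega,y^*x\Omega\>.
\]
Now $x^*y\Omega=\Xi(w_1,w_2)$ and $y^*x\Omega=JT(-a)\Xi(Jw_2,Jw_1)$. Averaging gives \eqref{test}.
\end{proof}

All bounds in these two proofs are uniform under real shifts of the letters. So Lemma \ref{Xi} also holds for integrals of shifted words against integrable weights.

\subsection{Construction of long words}

We first fix three constants $L$, $\lambda$ and $\ell$, in this order. Afterwards an even integer $M$ tends to infinity.

For $0\le j<M$, let $h_j$ be the $j$-th Hermite function of the variable $\sqrt{2M}\,\theta/L$, normalized in $L^2(d\theta)$. By the semicircle law for the Gaussian unitary ensemble \cite{AGZ10}, the probability densities $M^{-1}\sum_{j<M}h_j^2$ converge weakly to
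\[
\varrho(\theta)=\frac2{\pi L}\sqrt{(1-\theta^2/L^2)_+}\ .
\]
For the standard Hermite functions ${\sf h}_j$ and $t>0$, Mehler's formula states that $\sum_je^{-2tj}|{\sf h}_j(x+iy)|^2=C_t\exp(-x^2\tanh t+y^2\coth t)$, with $C_t=(\pi(1-e^{-4t}))^{-1/2}$. Consequently
\begin{equation}\label{mehler}
|h_j(\theta\pm i\lambda)|^2\le C\sqrt M\,e^{M\varepsilon(\theta)},\qquad
\varepsilon(\theta)=2\min_{\lambda^2\le t\le1}\Big(t-\frac{\theta^2}{L^2}\tanh t+\frac{\lambda^2}{L^2}\coth t\Big).
\end{equation}
For $L\ge2$, $|y|\le\pi/2$ and large $M$, the choice $t=1$ gives
\begin{equation}\label{crude}
|h_j(\theta+iy)|\le\exp\big(2M-M\theta^2/(2L^2)\big).
\end{equation}
We call $[-25L,25L]$ the {\bf window}. By \eqref{crude}, $h_j(\cdot+iy)$ has norm at most $e^{2M}$, and its part outside the window has norm at most $e^{-300M}$.

For a species $\beta$ put
\[
\Phi_\beta(\theta)=\frac12\sum_\alpha\int\big(1-|S_{\alpha\beta}(\theta'-\theta+i\lambda)|^2\big)\varrho(\theta')\,d\theta',
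\]
where $\alpha$ runs over the two species of the other factor. The next lemma is the only place where degree one has to be excluded.

\begin{lemma}\label{delay}
After a rescaling of $\f$, there are $L\ge2$, $\lambda\in(0,1)$ and $c_0>0$ such that $\Phi_\beta\ge\max(\varepsilon,0)+c_0$ on the window, for every $\beta$.
\end{lemma}
\begin{proof}
Let $s_k$ be the zeros of $\f$, let $e^{i\kappa s}$ be its exponential factor, and let $\mu$ be its singular measure, suitably normalized. The canonical factorization and Fatou's lemma give, for real $x$,
\[
\liminf_{\zeta\to x}\frac{1-|\f(\zeta)|^2}{2\Im\zeta}\ge
d(x):=\kappa+\sum_k\frac{2\Im s_k}{|x-s_k|^2}+\int\frac{d\mu(t)}{(x-t)^2}>0 .
\]
The integral of $d$ is $2\pi$ times the degree for a finite Blaschke product, and is infinite otherwise. So it is at least $4\pi$. Choose a strictly positive integrable function $\tau(s)\le e^s(d(e^s)+d(-e^s))$ with integral at least $4\pi$. A rescaling translates $\tau$, so we may assume that $\tau$ has integral at least $2\pi$ on each half-line.

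We claim that, for large $L$ and both signs,
\begin{equation}\label{profile}
\int\tau(\pm s)\varrho(\theta+s)\,ds>2\pi\varrho(\theta)\qquad\text{for all }\theta\in\RR .
\end{equation}
This is clear for $|\theta|\ge L$. Suppose that it fails at points $\theta_L$ for a sequence $L\to\infty$. By symmetry we may assume $x_L=\theta_L+L\in(0,L]$, and along a subsequence $x_L\to x\in[0,\infty]$. We have
\[
\frac{\varrho(\theta_L+s)}{\varrho(\theta_L)}=\Big(1+\frac s{x_L}\Big)_+^{1/2}\Big(1-\frac s{2L-x_L}\Big)_+^{1/2}.
\]
If $x=\infty$, this tends to $1$ for all $s$. If $x<\infty$, it has a limit in $(1,\infty]$ for all $s>0$. In both cases Fatou's lemma gives a contradiction. Fix $L\ge2$ for which \eqref{profile} holds.

Now let $\lambda\to0$ and $\theta\to\theta_*$. By Fatou's lemma, $\liminf\Phi_\beta(\theta)/\lambda$ is at least the left side of \eqref{profile} at $\theta_*$, for one of the signs. Taking $t=\lambda t'$ in \eqref{mehler}, we find
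\[
\limsup\frac{\varepsilon(\theta)}\lambda\le2\inf_{t'>0}\Big(t'\big(1-\theta_*^2/L^2\big)+\frac1{L^2t'}\Big)\le2\pi\varrho(\theta_*).
\]
The lemma follows by compactness of the window.
\end{proof}

Choose an integer $\ell\ge8$ so large that, with $\gamma=20\pi/\ell$,
\begin{equation}\label{ell}
80\lambda/\ell\le c_0/2,\qquad|S_{\alpha\beta}(\theta+i\pi/2)|\le e^{-2\gamma}\quad\text{for }|\theta|\le50L,
\end{equation}
whenever $\alpha$ and $\beta$ lie in different factors.

The word $w$ consists of consecutive {\bf layers} $m=-\ell,\dots,\ell$, which belong alternately to the two factors. The letters of layer $m$ have the form
\[
e^{i\kappa_m\theta}h_j(\theta),\qquad\kappa_m=\kappa_0+40Mm/\ell,
\]
where $\kappa_0$ will be chosen below. If $|m|<\ell$, all $j<M$ occur with both charges. In each of the two end layers we take, for $0\le i<M/2$, the index $j=i$ with charge $-$ and the index $j=2i+\epsilon_i$ with charge $+$. The {\bf bits} $\epsilon_i\in\{0,1\}$ of both end layers are independent and uniformly distributed, and $\EE$ is the average over them.

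Thus $w$ is neutral, it has length $n=4M\ell$, and the letters within a layer are orthonormal. The word $Jw$ has the same structure, with $-\kappa_0$ in place of $\kappa_0$ and the charges reversed.

\begin{lemma}\label{pauli}
For large $M$ we have $\|w\|^2\ge1/2$, for all bits and all $\kappa_0$.
\end{lemma}
\begin{proof}
Let $w^{(m)}$ be the word formed by the layers $m,\dots,\ell$, and $w^{(\ell+1)}=\Omega$. The creation operators of one layer satisfy the canonical anticommutation relations, so
\[
\|w^{(m)}\|^2\ge\|w^{(m+1)}\|^2-\sum_{f\text{ in layer }m}\|z^\dagger(f)^*w^{(m+1)}\|^2 .
\]
It suffices to show that each term of the last sum is exponentially small in $M$.

The vector $z^\dagger(f)^*w^{(m+1)}$ is a sum over the letters $f_i$ of the same species $\beta$ as $f$. Each term is the integral of $\overline{f(\theta)}$ against \eqref{split} with $I=\{i\}$. If $f_i$ lies in layer $m+2k$, then $k\ge1$ full layers of the other factor lie between $f$ and $f_i$. Shift $\theta$ to $\theta-i\lambda$ and use the first bound in \eqref{norms}. By $\sqrt{1-x}\le e^{-x/2}$ and the semicircle law, each of these $k$ layers contributes at most $\exp(-M\Phi_\beta(\theta)+o(M))$, uniformly on the window. So on the window the norm of the integrand is at most
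\[
\exp\big(M(\varepsilon(\theta)-k\Phi_\beta(\theta)+80k\lambda/\ell)+o(M)\big)\le e^{-c_0M/2+o(M)} .
\]
Outside the window it is at most $\exp(84M-M\theta^2/L^2)$, by \eqref{crude}. Both integrals are exponentially small.
\end{proof}

For a Gaussian word $u=[f_1,f_2,\dots]$ and a set $I$ of positions, define
\[
b_I(u)^2=\int\prod_{i\in I}|f_i(\theta_i-i\pi/2)|^2\prod_{l\notin I}\big\|f_l^{\bt-i\pi/2}\big\|^2\,d\bt .
\]

\begin{lemma}\label{inversions}
Let $u$ be $U_tw$ or $U_tJw$, possibly with a fixed Gaussian word $v$ attached at one end. Suppose that $I$ contains exactly $j\le3M\ell$ positions outside $v$. Then, for large $M$,
\[
b_I(u)\le C_ve^{-2Mj},
\]
uniformly in $t\in\RR$, in the bits and in $|\kappa_0|\le2M$.
\end{lemma}
\begin{proof}
Bound by $1$ every function $S_{\alpha\beta}$ which involves a letter of $v$. These letters then contribute a constant. So we may assume that $v$ is absent and $t=0$, and the argument for $Jw$ is the same as for $w$.

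An {\bf inversion} is a pair $l<i$ of positions in different factors with $l\notin I$ and $i\in I$. Let $m_i$ be the layer of $i$. At least $M(m_i+\ell-1)$ letters of the other factor precede $i$. At most $j^2/4\le\frac34M\ell j$ pairs from different factors lie within $I$. So the number of inversions satisfies
\begin{equation}\label{inv}
{\rm inv}(I)\ge M\sum_{i\in I}m_i+Mj(\ell/4-1)\ge M\sum_{i\in I}m_i+Mj\ell/8 .
\end{equation}

Fix $\bt$ and $l\notin I$. Let $k$ be the number of inversions $(l,i)$ with $\theta_i$ in the window. If $k\ge1$, then \eqref{ell} and $\gamma k\le\gamma n=80\pi M$ give, for large $M$,
\[
\big\|f_l^{\bt-i\pi/2}\big\|\le e^{-2\gamma k}+e^{-300M}\le e^{-\gamma k}.
\]
The final bound also holds for $k=0$. Thus we gain $e^{-\gamma\,{\rm inv}(I)}$, with a loss of at most $e^{\gamma n}$ for each $\theta_i$ outside the window. The integration over $\theta_i$ contributes to $b_I$ at most
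\[
e^{\pi\kappa_{m_i}/2}\big(e^{2M}+e^{\gamma n}e^{-300M}\big)\le2e^{(2+\pi)M}e^{\gamma Mm_i}.
\]
With \eqref{inv} we obtain $b_I\le\big(2e^{(2+\pi-5\pi/2)M}\big)^j\le e^{-2Mj}$.
\end{proof}

Finally we localize $w$ near $K=0$. Put
\[
\hat w=\int g(t)U_tw\,dt=e^{-25K^2/M}w,\qquad g(t)=\sqrt{\frac M{100\pi}}\;e^{-Mt^2/100}.
\]
Then $J\hat w$ is obtained from $Jw$ in the same way, and
\begin{equation}\label{flip}
\Delta^{1/4}\hat w=\int g(t-i\pi/2)U_tw\,dt,\qquad\int|g(t-i\pi/2)|\,dt\le e^{M/40}.
\end{equation}
Let $Q$ be the projection onto the configurations with all $|\theta_i|\le25L+10$. The tails of $g$ and of the letters give
\begin{equation}\label{tail}
\|(\1-Q)\hat w\|\le e^{-M}+ne^{-300M}\le2e^{-M}.
\end{equation}

\begin{lemma}\label{mass}
Let $r\le r_0:=(80\,\ell\,e^{25L+10})^{-1}$. For large $M$ one can choose $|\kappa_0|\le2M$, independently of the bits, such that
\[
\mathfrak m:=\EE\<\hat w,e^{-rH}\hat w\>\ge M^{-3}e^{-M/20}.
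\]
\end{lemma}
\begin{proof}
Let first $\kappa_0=0$. Then the numbers $\kappa_m$ of all letters add up to zero, so $\|Kw\|\le n\max_j\|h_j'\|\le nM$. By Lemma \ref{pauli} and Chebyshev's inequality, the averaged spectral measure of $K$ in $w$ gives mass at least $1/4$ to $[-2nM,2nM]$. So some subinterval of length $2$ has mass at least $1/(8nM)$.

Changing $\kappa_0$ multiplies $w$ by $e^{i\kappa_0\sum\theta_i}$, which translates this measure by $n\kappa_0$. Choose $\kappa_0$ so that the subinterval becomes $[-1,1]$. Then $\EE\|Q\hat w\|^2\ge M^{-3}$ for large $M$, by \eqref{tail}. On $n$-particle vectors in the range of $Q$ we have $rH\le rne^{25L+10}\le M/20$.
\end{proof}

\subsection{Triviality of the relative commutant}

\begin{proposition}\label{limits}
Let $r\le r_0$, and let $v$ be a neutral Gaussian word of length $N\ge1$. As $M\to\infty$, we have in norm
\[
\mathfrak m^{-1}\EE\,\Xi(\hat w\cdot v,\hat w)\to T(a)J\Delta^{1/4}v,\qquad
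\mathfrak m^{-1}\EE\,\Xi(J\hat w,Jv\cdot J\hat w)\to0 .
\]
\end{proposition}
\begin{proof}
In both cases one argument of $\Xi$ has length $n$ and the other has length $n+N$. We call them short and long, and denote the arguments by $w_1,w_2$. We estimate the terms $\Xi_j$ of \eqref{Xij}. By Lemma \ref{mass}, contributions of size $O(e^{-M/10})$ can be discarded. Constants may depend on $v$.

Lemma \ref{inversions} gives three bounds on sums of the $b_I$ over sets $I$ of a fixed size $k\le n/2+N$. For a short word the sum is at most $C(ne^{-2M})^k$. For a long word it is at most $C$. It is at most $Cne^{-2M}$ if we omit the sets contained in the attached word.

\emph{The terms $0<j\le n/2$.} We have $D_{w_i}(\bt)=z(\bt-i\pi/2)\Delta^{1/4}w_i$. Insert \eqref{flip} and \eqref{split}. This writes $D_{w_i}(\bt)$ as a superposition of words, to which the first bound in \eqref{norms} applies, also after acting with $T(a)J$. The Cauchy-Schwarz inequality in $\bt$ gives
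\[
\|\Xi_j\|\le Ce^{M/20}\,j!\,(ne^{-2M})^j\le Ce^{M/20}(n^2e^{-2M})^j .
\]
The sum of these terms is $O(e^{-M})$.

\emph{The terms $n/2<j<n$.} Put $k=n-j$. For a word $u$, applying $J\otimes J$ to $\delta_Iu$ and exchanging the tensor factors gives $\delta_{I'}Ju$, where $I'$ is the reflected complement of $I$. Hence
\begin{equation}\label{other-end}
\|(\1\otimes\Delta^{1/4})\delta_Iu\|=\|(\Delta^{-1/4}\otimes\1)\delta_{I'}Ju\|\le\sqrt{|I'|!}\;b_{I'}(Ju).
\end{equation}
The second bound in \eqref{norms} now gives
\[
\|\Xi_j\|\le C\,2^{k}(k+N)!\,(ne^{-2M})^k\le Cn^N(2n^2e^{-2M})^k .
\]
Again the sum is $O(e^{-M})$.

\emph{The term $j=0$.} Here we use the average over the bits. By \eqref{flip}, $\Xi_0$ is a superposition, of total weight at most $e^{M/20}$, of the vectors
\[
v_1\cdot T(a)U_tJw'\cdot v_2\cdot U_sw',\qquad s,t\in\RR .
\]
Here $w'$ is $w$ or $Jw$. One of $v_1,v_2$ is a fixed word of length $N$, and the other is $\Omega$. The two layers adjacent to $v_2$ are conjugate to each other and carry the same bits.

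Move the creation operators of $v_2$, at fixed rapidities, to the left past the adjacent layer. This multiplies the letters of each species in that layer by a common function of modulus one, so they remain orthonormal. The two layers are now neighbours, and all their creation operators anticommute. Up to a fixed phase, the average of the part which depends on their bits is
\[
\prod_{0\le i<M/2}\tfrac12\big(c^\dagger_{i0}d^\dagger_{i0}+c^\dagger_{i1}d^\dagger_{i1}\big).
\]
For each $i$, the four operators create orthonormal fermionic modes, since $c^\dagger$ and $d^\dagger$ have opposite charges. The operator $c_0^\dagger d_0^\dagger+c_1^\dagger d_1^\dagger$ has norm $\sqrt2$. Indeed, where each pair of modes is empty or full it is the raising operator of two spins $\frac12$, and on the complement its norm is $1$. So the product has norm at most $2^{-M/4}$.

All other letters of $w'$ and $Jw'$ have norm one. By \eqref{norms}, the integration over the rapidities of $v_2$ costs at most $Cn^N$. Hence
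\[
\|\EE\,\Xi_0\|\le Cn^Ne^{M/20}2^{-M/4}=O(e^{-M/10}).
\]

\emph{The term $j=n$.} The short word is now fully contracted, and it has norm at most $1$. In the long word, the sets $I$ whose complement is not the attached word contribute $O(ne^{-2M})$, by \eqref{other-end}. One set $I$ remains.

In the first case the attached word $v$ stands at the end, so no function $S_{\alpha\beta}$ occurs in \eqref{split}. The averaged contribution is exactly $\mathfrak m\,T(a)J\Delta^{1/4}v$.

In the second case $Jv$ stands at the beginning. The averaged contribution is $\Delta^{1/4}Jv$ multiplied by the function
\[
\mathfrak m(\bt')=\EE\int_ne^{-rH(\bt)}\,\|z(\bt)J\hat w\|^2\prod_{l=1}^N\prod_{i=1}^nS_{\alpha'_l\alpha_i}(\theta'_l+i\pi/2-\theta_i).
\]
Clearly $|\mathfrak m(\bt')|\le\mathfrak m$. Fix $\bt'$. If all $|\theta_i|\le25L+10$, then at least $M$ factors of the product have modulus at most some $q<1$ which does not depend on $M$. By \eqref{tail}, $|\mathfrak m(\bt')|\le q^M\mathfrak m+4e^{-2M}$. So $\mathfrak m(\bt')/\mathfrak m\to0$ pointwise, and dominated convergence completes the proof.
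\end{proof}

\begin{theorem}\label{no}
Let $\f$ be an inner function which is not a Blaschke product of degree at most one. There is $\mathfrak a>0$ such that $\A(O)=\CC\1$ for every double cone of area at most $\mathfrak a$. The same $\mathfrak a$ works for every inner function divisible by $\f$.
\end{theorem}
\begin{proof}
We may rescale $\f$ as in Lemma \ref{delay}. Let $r\le r_0$ and $A\in\A(O_r)$. Apply \eqref{test} to $w_1=\hat w\cdot v$ and $w_2=\hat w$, and divide by $\mathfrak m$. Proposition \ref{limits} shows that $A\Omega$ is orthogonal to $T(a)J\Delta^{1/4}v$. These vectors are total in $\H^G\ominus\CC\Omega$, so $A\Omega\in\CC\Omega$. Since $\Omega$ is separating, $A$ is a scalar. The constants $L,\lambda,\ell$ were chosen using only upper bounds on $|\f|$, and these persist for multiples of $\f$.
\end{proof}

\begin{corollary}
If $\f$ is divisible by $e^{-i\kappa/p}$ for some $\kappa>0$, then $\A(O)=\CC\1$ for every double cone.
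\end{corollary}
\begin{proof}
Let $\mathfrak a$ be the area obtained for $e^{-i/p}$. By rescaling, $\mathfrak a/\kappa'$ works for $e^{-i\kappa'/p}$ and its multiples. The function $\f$ is such a multiple for every $0<\kappa'\le\kappa$.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $\f$ be an inner function. The following are equivalent.
\begin{enumerate}
\item The Borchers triple $(\N_\f,T,\Omega)$ is strictly local.
\item $\A(O)\ne\CC\1$ for every double cone $O$.
\item $\f$ is constant, or $\f(p)=e^{i\vartheta}\dfrac{p-s_0}{p-\bar s_0}$ with $\vartheta\in\RR$ and $\Im s_0>0$.
\end{enumerate}
For a nonconstant $\f$ of this form, the local net $\A$ is interacting and asymptotically complete, with asymptotic algebra $\A^{(0)}\otimes\A^{(0)}$, and its S-matrix does not preserve the bosonic particle number.
\end{theorem}
\begin{proof}
The first condition implies the second, and the second implies the third by Theorem \ref{no}. A constant $\f$ gives the triple of $\A^{(0)}\otimes\A^{(0)}$, which is strictly local. For a Blaschke factor use Theorem \ref{yes}. In that case the double cones in $W_{\rm R}$ generate a modular invariant subalgebra of $\N$ for which $\Omega$ is cyclic, hence $\N$ itself. The last assertion is then given by the facts recalled in Section \ref{models}.
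\end{proof}

\section{Conclusion and outlook}\label{conclusion}

The strictly local interacting members of the Bischoff-Tanimoto family are exactly those with one Blaschke factor. The modulus of the zero sets the scale, and its argument remains as a dimensionless parameter. As in \cite{BT13}, particle production refers to the bosonic Fock structure of the waves. In terms of the fermions the S-matrix is diagonal.

For the other inner functions we have shown that there is a minimal area, possibly infinite, but we have not determined it. The value given by the proof is far from optimal. Nor have we decided whether large double cones contain observables when $\f$ is a finite Blaschke product of degree at least two. The forms of Section \ref{one} still exist in that case. However, the measure $\varpi$ then has total mass equal to the degree, and the proof of Lemma \ref{coulomb} no longer applies.

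\end{document}
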